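\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{quest}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\ddr}{\partial_r}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Cusp cross-sections and horospheres]
{Cusp cross-sections and horospheres in curvature at most $-1$}
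\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed $3$-manifold is the cross-section of a parabolic end of a
complete finite volume $4$-manifold of sectional curvature $\le -1$ if and only if
it is aspherical. In all dimensions, the elementary amenable groups that occur as
fundamental groups of such ends are exactly the torsion-free virtually polycyclic
ones, and a homogeneous Riemannian manifold is a horosphere in a Hadamard manifold
of curvature $\le -1$ if and only if it is contractible. We also construct cusps
of curvature $\le -1$ over all iterated surface bundles with fibers of negative
Euler characteristic, and over all high-dimensional graph manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a complete finite volume Riemannian manifold of negative sectional
curvature. A closed connected manifold $V$ is a \emph{cross-section} of an end of
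$M$ if the end has a closed neighborhood diffeomorphic to $(-\infty,0]\times V$.
The end is \emph{parabolic, with cross-section $V$,} if this neighborhood can be
chosen to be the quotient of a horoball in the universal cover by its stabilizer.
Nguyen Phan~\cite[Problem 5]{NP-neg} posed the problem of classifying the closed
manifolds that occur as cross-sections.

When the curvature is pinched between two negative constants, the answer is known.
All ends are parabolic with almost flat cross-sections~\cite{Ebe, BK}, and every
almost flat manifold occurs, by the work of Shen~\cite{She},
Belegradek-Kapovitch~\cite{BK}, and Ontaneda~\cite{Ont}.

Here we keep the bound $\sec\le -1$ and drop the lower bound. Further examples
then appear. Any closed manifold $(V,h)$ of $\sec\le 0$ has the Bishop-O'Neill cusp
$dr^2+e^{2r}h$~\cite{BO}. Finite volume manifolds with hyperbolic cross-sections
were built in~\cite{NP-neg}, and Belegradek~\cite{Bel-rh, Bel-ch} realized certain
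circle bundles over real and complex hyperbolic manifolds.

There is a parallel literature on metrics with $-1\le\sec<0$, which starts with
Fujiwara~\cite{Fuj} and Abresch-Schroeder~\cite{AS}. In that setting Nguyen
Phan~\cite{NP-sol} realized $3$-dimensional Sol manifolds,
Belegradek~\cite{Bel-ends} enlarged the list of examples, and
Fujiwara-Shioya~\cite{FS} realized graph manifolds whose pieces are glued by
isometries. Unless the cross-section is almost flat, the curvature of such a metric
has to approach zero, so it cannot be rescaled to have $\sec\le -1$.

Horospheres are contractible, so the cross-section of a parabolic end is
aspherical. Our first result is that in dimension four there is no other
restriction.

\begin{thm}\label{thm: 3d}
For a closed connected $3$-manifold $V$ the following are equivalent.\newline
\textup{(1)} $V$ is aspherical.\newline
\textup{(2)} There is a complete finite volume $4$-manifold of $\sec\le -1$ that has
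exactly one end, and this end is parabolic with cross-section $V$.\newline
\textup{(3)} $V$ is the cross-section of a parabolic end of a complete finite volume
$4$-manifold of $\sec\le 0$.\newline
If $V$ is orientable and prime, these are also equivalent to\newline
\textup{(4)} $V$ is a cross-section of an end, parabolic or not, of a complete finite
volume $4$-manifold of $\sec\le 0$.
\end{thm}

This solves the four-dimensional case of the classification problem for parabolic
ends, and for arbitrary ends with orientable prime cross-section. It does so under
either of the conditions $\sec<0$ and $\sec\le -1$. We do not classify the remaining
non-parabolic ends. The next two results hold in all dimensions.

\begin{thm}\label{thm: homog}
A homogeneous Riemannian manifold $X$ of positive dimension is isometric to a
horosphere in a Hadamard manifold of $\sec\le -1$ if and only if it is contractible.
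In this case the Hadamard manifold can be chosen so that the action of $\Iso(X)$
extends to a proper isometric action on it.
\end{thm}

Thus every Lie group $G$ with finitely many components and maximal compact subgroup
$K$ acts properly on a Hadamard manifold of $\sec\le -1$ and dimension
$\dim (G/K)+1$. Recall that in pinched curvature the Margulis lemma forces cusp
groups to be virtually nilpotent.

\begin{cor}\label{cor: amen}
A nontrivial elementary amenable group is the fundamental group of the cross-section
of a parabolic end of a complete finite volume manifold of $\sec\le -1$ if and only if
it is torsion-free and virtually polycyclic.
\end{cor}

The existence statements above come from constructing metrics of the following kind.

\begin{defn}
A \emph{cusp metric} over a manifold $V$ is a metric $dr^2+g_r$ on
$(-\infty,0]\times V$ such that $\sec\le-\kappa$ and $\ddr g_r\ge 2\alpha g_r$ for
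some positive constants $\kappa$, $\alpha$.
\end{defn}

\begin{thm}\label{thm: main}
A closed connected manifold $V$ admits a cusp metric in each of the following cases.
\newline
\textup{(1)} $V$ is aspherical and has a locally homogeneous Riemannian metric.\newline
\textup{(2)} $V$ is obtained from a compact, possibly disconnected, manifold of
$\sec\le 0$, whose boundary is flat and has a product collar, by gluing the boundary
components in pairs via affine diffeomorphisms.\newline
\textup{(3)} $V$ is a smooth fiber bundle over a closed manifold that admits a cusp
metric, and either there is a smooth fiberwise metric of negative curvature, or the
fiber is a flat manifold and the structure group consists of affine diffeomorphisms.

If $V$ admits a cusp metric, then $\R\times V$ has a complete metric of $\sec\le -1$
with a parabolic end of finite volume. If also $\Wh(\pi_1(V))=0$, then there is a
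complete finite volume manifold of $\sec\le -1$ with one or two ends, each parabolic
with cross-section $V$. One end suffices if $V$ bounds.
\end{thm}

Case (2) covers the high-dimensional graph manifolds of~\cite{FLS}. By fiberwise
uniformization, case (3) covers all iterated bundles whose fibers are surfaces of
negative Euler characteristic. Both classes contain manifolds that carry no metric of
$\sec\le 0$~\cite{Lee, KL, FLS}.

The difficulty can be seen in a bundle $V\to B$ with flat or negatively curved fibers.
As a fiber moves along the base its metric changes, and this creates positive
curvature. If the base is scaled by $e^r$, the positive curvature has order $e^{-2r}$.
Shrinking the fibers by a factor $b(r)$ contributes curvature of order $-b'/b$ to the
mixed planes. No exponential $b$ can compensate, but a function with $b'/b\gg e^{-2r}$
can. One has to check that the off-diagonal curvature terms, which also grow with
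$b'/b$, stay under control.

Shrinking the stages of a tower of bundles at different exponential rates is the method
of~\cite{She, BK} for almost flat manifolds. The idea of overpowering the curvature of
a connection by strong warping appears in Anderson's paper~\cite{And}. The compact parts
of our finite volume manifolds are supplied by Ontaneda's Riemannian
hyperbolization~\cite{Ont}, which is not needed for Theorem~\ref{thm: homog} or for the
metrics on $\R\times V$.

Our gluing argument depends on the hypersurfaces being flat, which leaves the following
open.

\begin{quest}
Does every closed Haken manifold of dimension $\ge 4$ admit a cusp metric?
\end{quest}

{\bf Structure of the paper.}
Section~\ref{sec: curv} contains the main curvature estimate. It is applied to
homogeneous spaces in Section~\ref{sec: homog} and to gluings in Section~\ref{sec: glue}.
In Section~\ref{sec: complete} we extend cusp metrics to complete ones, and the results
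stated above are proved in Section~\ref{sec: proofs}. Appendix~\ref{app} lists the
curvature formulas that we use.

\section{Curvature computation}\label{sec: curv}

Let $p\co E\to B$ be a surjective submersion. Let $\cV=\ker dp$, let $\cH$ be a
complementary distribution, and let $q$ be a metric on $\cV$, extended by zero on $\cH$.
We call $(p,\cH,q)$ \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(N)] The fibers have dimension $\ge 2$ and negative sectional curvature.
\item[(F)] Locally $\cV$ has a frame of commuting vector fields whose flows preserve
$\cH$ and $q$.
\end{itemize}
In case (F) the inner products of these vector fields are constant along the fibers, so
the fibers are flat and the fields are parallel on each of them.

Suppose that a group $G$, possibly trivial, acts on $E$ and $B$ so that $p$ is
equivariant, $\cH$ and $q$ are invariant, and the translates of a compact set cover $E$.
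Let $g_N$ be a $G$-invariant cusp metric on $N=(-\infty,0]\times B$, with constants
$\kappa$, $\alpha$. We allow $B$ to be a point or a compact interval. For a positive
smooth function $b$ on $(-\infty,0]$ set $\beta=b'/b$, and consider the metric
\[
g_b=\pi^*g_N+b(r)^2q
\]
on $(-\infty,0]\times E$, where $\pi=\id\times p$. Then $\pi$ is a Riemannian submersion
with horizontal distribution $\R\ddr\oplus\cH$.

\begin{prop}\label{prop: key}
If $(p,\cH,q)$ is admissible, then there is a locally bounded function
$\Lambda\co(-\infty,0]\to[2,\infty)$ such that $\sec(g_b)\le-\kappa/2$ whenever
\begin{equation}\label{form: b}
\beta\ge\Lambda,\qquad b''/b\ge\beta^2/2,\qquad b'\le 1 .
\end{equation}
\end{prop}

\begin{proof}
Assume that $\beta\ge 2$ and that the last two inequalities in (\ref{form: b}) hold.
Then $b\le b\beta\le 1$. All norms are taken in $g_b$. We write $O(\phi)$ for a tensor
of norm at most $C(r)\phi$, where $C(r)$ is locally bounded and
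\emph{independent of the function $b$}. By cocompactness, any continuous $G$-invariant
function defined in terms of $g_N$, $\cH$, $q$ is bounded by such a $C(r)$.

{\bf Dependence on $b$.}
We use the notation of Appendix~\ref{app}: the fields $X,Y,Z$ are basic and $U,W$ are
vertical. Denote by $\sigma$ and $D^1$ the tensor $S$ and the connection $D$ of the
metric with $b\equiv 1$. Since $2\langle S_XU,U\rangle=(L_Xg_b)(U,U)$ and $q$ does not
depend on $r$, we have
\begin{equation}\label{form: S}
S_X=\beta\,dr(X)\id+\sigma_X,\qquad \sigma_{\ddr}=0,\qquad D_X=D^1_X+\beta\,dr(X)\id .
\end{equation}
The vector $A_XY=\frac12[X,Y]^v$ is independent of $b$. So is the fiber connection
$\nabla^F$, because $b$ is constant on each fiber of $\pi$. Rescaling $q$ does not change
the norm of an endomorphism of $\cV$. Hence $\sigma$, $D^1\sigma$, and
$U\mapsto\nabla^F_U(A_XY)$ are $O(1)$, while
\[
A=O(b),\qquad S=O(\beta),\qquad DA=O(b\beta),\qquad \nabla^F\sigma=O(1/b).
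\]
In case (F) the flows of the commuting fields are local isometries that preserve basic
fields. Thus $\sigma_X$ has constant coefficients along a fiber in a parallel frame,
and $\nabla^F\sigma=0$. We set $\gamma=0$ in case (F). In case (N) we fix $\gamma>0$
such that the fibers have $q$-curvature $\le-\gamma$. In both cases
$\nabla^F\sigma=O(\sqrt\gamma/b)$.

{\bf Components of the curvature tensor.}
Let $X,Y,Z,U,W$ have unit length at the point under consideration. Scalars commute with
$\sigma$, so (\ref{form: S}) gives
$(D_XS)_Y=\Hess(\ln b)(X,Y)\id+(D^1_X\sigma)_Y$, where the Hessian is taken in $N$.
Substituting into (\ref{form: hvh}) we get
\begin{equation}\label{form: mixed}
(R(X,U)Y)^v=\frac{\Hess b\,(X,Y)}{b}\,U+\beta\,dr(X)\,\sigma_YU+\beta\,dr(Y)\,\sigma_XU+O(1).
\end{equation}
Here
\[
\frac{\Hess b}{b}=\frac{b''}{b}\,dr^2+\beta\Hess r,
\]
and $\Hess r$ vanishes on $\ddr$ and is $\ge\alpha$ on its orthogonal complement.
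The explicit terms in (\ref{form: mixed}) are symmetric in $X,Y$. Therefore the Bianchi
identity $R(X,Y)U=R(X,U)Y-R(Y,U)X$ gives the first estimate below, and the other two
follow from (\ref{form: hhh}) and (\ref{form: vvh}), using $b\beta\le 1$:
\begin{equation}\label{form: errors}
\begin{gathered}
(R(X,Y)U)^v=O(1),\qquad (R(X,Y)Z)^v=O(1),\\
(R(U,W)X)^v=O(1+\sqrt\gamma/b).
\end{gathered}
\end{equation}
Finally, apply (\ref{form: hh}) and (\ref{form: vv}), the latter with a horizontal frame
that contains $\ddr$. For orthonormal pairs this gives
\begin{equation}\label{form: diag}
\sec(X,Y)\le-\kappa,\qquad \sec(U,W)\le-\gamma/b^2-\beta^2+O(1).
\end{equation}

{\bf Arbitrary planes.}
Let $\cR$ be the symmetric form on bivectors determined by the curvature tensor, with
the sign chosen so that $\cR(\omega,\omega)$ is the sectional curvature when $\omega$ is
a unit decomposable bivector. Write a decomposable bivector as
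$\omega=\omega_0+\omega_1+\omega_2+\omega_3$, where
\[
\omega_0\in\textstyle\bigwedge^2(\R\ddr\oplus\cH),\quad \omega_1\in\cH\wedge\cV,\quad
\omega_2\in\ddr\wedge\cV,\quad \omega_3\in\textstyle\bigwedge^2\cV .
\]
The bivectors $\omega_0$, $\omega_3$ are decomposable, being the images of $\omega$ under
the horizontal and vertical projections, so (\ref{form: diag}) applies to them. Set
$x_i=|\omega_i|$ and $z^2=x_1^2+x_2^2+x_3^2$. Since $\sigma_{\ddr}=0$, the second and
third terms of (\ref{form: mixed}) contribute only to $\cR(\omega_1,\omega_2)$. Hence
(\ref{form: mixed})--(\ref{form: diag}) give, for some $C=C(r)$,
\begin{align*}
\cR(\omega,\omega)\le{}&-\kappa x_0^2-\alpha\beta x_1^2-\frac{\beta^2}{2}x_2^2
-\Big(\beta^2+\frac{\gamma}{b^2}\Big)x_3^2\\
&+2C\beta x_1x_2+2C\frac{\sqrt\gamma}{b}\,zx_3+2Cx_0z+Cz^2 .
\end{align*}
The three cross terms are bounded, respectively, by
\[
\frac{\beta^2}{4}x_2^2+4C^2z^2,\qquad \frac{\gamma}{b^2}x_3^2+C^2z^2,\qquad
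\frac\kappa2x_0^2+\frac{2C^2}{\kappa}z^2 .
\]
With $C_1=5C^2+2C^2/\kappa+C$ we obtain
\[
\cR(\omega,\omega)\le-\frac\kappa2x_0^2-\big(\min\{\alpha\beta,\beta^2/4\}-C_1\big)z^2 .
\]
It remains to choose $\Lambda\ge 2$ with
$\min\{\alpha\Lambda,\Lambda^2/4\}\ge C_1+\kappa/2$.
\end{proof}

The conditions (\ref{form: b}) can be met however fast $\Lambda$ grows.

\begin{lem}\label{lem: b}
For any locally bounded $\Lambda\co(-\infty,0]\to[2,\infty)$ there is a smooth positive
function $b$ that satisfies \textup{(\ref{form: b})}.
\end{lem}

\begin{proof}
Choose a smooth function $\psi$ with $0<\psi(s)\le e^s/\sup_{[s,0]}\Lambda$, and define
$\beta$ by $1/\beta(r)=\int_{-\infty}^r\psi$. Then $\beta\ge\Lambda$. Any positive
solution of $b'=\beta b$ satisfies $b''/b=\beta'+\beta^2=\beta^2(1-\psi)\ge\beta^2/2$.
In particular $b'$ is increasing, so we take the solution with $b'(0)=1$.
\end{proof}

\begin{cor}\label{cor: bundle}
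If $(p,\cH,q)$ is admissible and $B$ admits a $G$-invariant cusp metric, then so does $E$.
\end{cor}

\begin{proof}
Use $g_b$ with $b$ given by Proposition~\ref{prop: key} and Lemma~\ref{lem: b}. It is a
cusp metric with constants $\kappa/2$ and $\min\{\alpha,2\}$.
\end{proof}

\begin{ex}
For Sol one can take $b=\exp(-e^{-2r})$. The Sol-invariant metric
\[
dr^2+e^{2r}dt^2+b^2\,(e^{2t}dx^2+e^{-2t}dy^2)
\]
has $\sec\le -1$ for $r\le -1$. Indeed, it is a doubly warped product over the hyperbolic
plane with warping functions $f_\pm=be^{\pm t}$, and $\beta=2e^{-2r}>3$. The curvature of
the $xy$-plane is $-\beta^2+\beta/2$. In the frame $\ddr$, $e^{-r}\partial_t$ we have
\[
\frac{\Hess f_\pm}{f_\pm}-\id=
\begin{pmatrix}\beta^2-2\beta-1&\pm(\beta-1)e^{-r}\\ \pm(\beta-1)e^{-r}&\frac32\beta-1\end{pmatrix},
\]
which is positive definite because its diagonal entries and its determinant
$\beta^3-3\beta^2+1$ are positive.
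\end{ex}

\section{Cusps over homogeneous spaces}\label{sec: homog}

\begin{prop}\label{prop: homog}
Any contractible homogeneous Riemannian manifold $X$ admits an $\Iso(X)$-invariant cusp
metric.
\end{prop}

\begin{proof}
We argue by induction on $\dim X$, the case of a point being trivial. Write $X=G/K$ where
$G=\Iso(X)$ and $K$ is compact. The group $G$ has finitely many components. Hence $K$ lies
in a maximal compact subgroup $K'$, the space $G/K'$ is contractible, and all maximal
compact subgroups are conjugate~\cite[Chapter XV]{Hoc}. The fiber $K'/K$ of $X\to G/K'$
is a closed contractible manifold, so $K=K'$. It follows that a compact normal subgroup of
$G$ lies in every point stabilizer, and so is trivial. The same argument shows that
$K_0=K\cap G_0$ is a maximal compact subgroup of the identity component $G_0$.

{\bf Case 1: $G_0$ is not semisimple.}
Let $T$ be the closure of the last nontrivial term of the derived series of the solvable
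radical. It is a closed connected abelian normal subgroup of $G$. Its maximal compact
subgroup is normal in $G$, hence trivial. Thus $T$ is a vector group, and it acts freely
and properly on $X$. The quotient $B=X/T$ is a contractible Riemannian manifold of smaller
dimension on which $G$ acts transitively by isometries. By induction it admits a
$G$-invariant cusp metric. Let $\cH$ be the orthogonal complement of the $T$-orbits, and
let $q$ be the induced metric on the orbits. The Killing fields generated by $T$ verify
(F), so Corollary~\ref{cor: bundle} applies.

{\bf Case 2: $G_0$ is semisimple.}
Note that $G_0$ may have infinite center. Let $B$ be the symmetric space of Cartan
involutions of the Lie algebra $\mathfrak g$, with the metric $h$ given by the Killing form.
It is a Hadamard manifold on which $G$ acts isometrically and $G_0$ acts transitively. Thus
$dr^2+e^{2r}h$ is a $G$-invariant cusp metric over $B$~\cite{BO}. The compact group $K$
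fixes a point $y\in B$, which gives a $G$-equivariant submersion $p\co X\to B$.

Let $\mathfrak g=\mathfrak l\oplus\mathfrak p$ be the Cartan decomposition at $y$. It is
$\Ad(K)$-invariant, and $\mathfrak l$ contains the Lie algebra $\mathfrak k$ of $K$.
Therefore $\mathfrak p$ defines a $G$-invariant horizontal distribution $\cH$ on $X$, and
an $\Ad(K)$-invariant inner product on $\mathfrak l/\mathfrak k$ defines a $G$-invariant
vertical metric $q$.

The stabilizer $L$ of $y$ in $G_0$ is connected, and its Lie algebra $\mathfrak l$ is that
of a compact group. So $L$ is the direct product of its unique maximal compact subgroup and
a vector group $T$. The compact factor contains $K_0$, and hence equals $K_0$. Thus $T$ acts
freely on $X=G_0/K_0$ by right translations, and its orbits are the fibers of $p$.

The right translation by $t\in T$ commutes with $G_0$. Its composition with the left
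translation by $t^{-1}$ fixes the base point, and has differential $\Ad(t^{-1})$ on
$\mathfrak g/\mathfrak k$. This map preserves $\mathfrak p$, and it is the identity on
$\mathfrak l/\mathfrak k$ because $t$ is central in $L$. So $T$ preserves $\cH$ and $q$.
Condition (F) holds, and Corollary~\ref{cor: bundle} applies again.
\end{proof}

\section{Gluing along flat hypersurfaces}\label{sec: glue}

\begin{prop}\label{prop: glue}
If $V$ is as in Theorem~\textup{\ref{thm: main}(2)}, then $V$ admits a cusp metric.
\end{prop}

\begin{proof}
Let $(P,g_P)$ be the given manifold of $\sec\le 0$. Then $V$ is diffeomorphic to the union
of $P$ and a neck $[0,1]\times F$, where the closed manifold $F$ has one component for each
pair of components of $\partial P$. The two attaching maps induce flat metrics $h_0$, $h_1$
on $F$, which have the same Levi-Civita connection since the gluing is affine.

Join them by a smooth path $h_t$ of convex combinations that is constant on $[0,\frac13]$
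and on $[\frac23,1]$. The projection $[\frac14,\frac34]\times F\to[\frac14,\frac34]$, with
$\cH=\R\partial_t$ and $q=h_t$, satisfies (F): use local parallel vector fields on $F$. Apply
Proposition~\ref{prop: key} to this projection and the cusp metric $dr^2+e^{2r}dt^2$, for
which $\kappa=\alpha=1$. Then take $b$ from Lemma~\ref{lem: b}. Since $\beta\ge 2$, we have
$b'\ge b$ and $b''\ge b$.

Let $\chi\co[0,1]\to[0,1]$ be a smooth function that vanishes near the endpoints and equals
$1$ on $[\frac14,\frac34]$. Set $f(r,t)=(1-\chi(t))\,b(r)+\chi(t)\,e^r$, so that $f_r\ge f$
and $f_{rr}\ge f$. Define
\[
g_r=\begin{cases} b^2g_P &\text{on } P,\\
f^2dt^2+b^2h_t&\text{on }[0,1]\times F.\end{cases}
\]
Near $t=i\in\{0,1\}$ this equals $b^2(dt^2+h_i)$. As $g_P$ is a product near $\partial P$,
the metric $g_r$ is smooth on $V$. Clearly $\ddr g_r\ge 2g_r$.

We check the curvature of $dr^2+g_r$ in three regions. Over $[\frac14,\frac34]\times F$ it is
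$\le-\frac12$ by Proposition~\ref{prop: key}. Over $P$ we have a warped product with base
$(-\infty,0]$ and fiber of $\sec\le 0$. Where $t\le\frac13$ or $t\ge\frac23$ we have a warped
product with flat fiber over the surface $dr^2+f^2dt^2$. This surface has curvature
$-f_{rr}/f\le -1$, and on it $\Hess b/b$ has eigenvalues $b''/b\ge 1$ and $\beta f_r/f\ge 1$.
In the last two regions $\sec\le -1$ by Remark~\ref{rmk: BO}.
\end{proof}

\section{From cusps to complete manifolds}\label{sec: complete}

The next lemma is a version of the warping trick of Farrell-Jones~\cite{FJ}.

\begin{lem}\label{lem: funnel}
Let $G$ act cocompactly and isometrically on a complete Riemannian manifold $(V,h)$, and
suppose that $V$ admits a $G$-invariant cusp metric. Then $\R\times V$ has a complete
$G$-invariant metric of the form $dr^2+k_r$ with the following properties. Its sectional
curvature is bounded above by a negative constant, $k_r=e^{2r}h$ for $r\gg 0$, and near
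$r=-\infty$ it is a rescaling of the given cusp metric. Moreover, $r$ lifts to a Busemann
function on the universal cover.
\end{lem}

\begin{proof}
Start from the cusp metric, and modify and extend the family $g_r$ for $r>-1$ so that it is
$G$-invariant, is defined for all $r\in\R$, and equals $h$ for $r\ge 0$. Fix a smooth
nondecreasing function $\eta$ with $\eta=0$ for $r\le -2$ and $\eta=1$ for $r\ge -1$. For
$\lambda\ge 1$ let $u=\lambda\eta$ and $f(r)=\exp\int_{-2}^ru\ge 1$. We compare
$g=dr^2+g_r$ with $\hat g=dr^2+f^2g_r$.

Let $\Sigma=\frac12g_r^{-1}\ddr g_r$ be the shape operator of the levels of $r$ in $g$. Any
decomposable bivector has the form $\omega=(a\ddr+X)\wedge Y$ with $X,Y$ tangent to $V$. Set
$\tau=X\wedge Y$. The Gauss, Codazzi, and Riccati equations give
\[
\cR_g(\omega,\omega)=\cR_{g_r}(\tau,\tau)-\det(\Sigma|_\tau)|\tau|^2+2a\,Q(\tau,Y)
-a^2\langle(\ddr\Sigma+\Sigma^2)Y,Y\rangle .
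\]
Here $Q$ is, up to sign, the exterior covariant derivative of $\Sigma$ along the level, and
$\Sigma|_\tau$ is the restriction of the quadratic form of $\Sigma$ to the plane of $\tau$.

Identify orthonormal frames of $g$ and $\hat g$ by rescaling the vectors tangent to $V$.
Passing to $\hat g$ then replaces $\cR_{g_r}$, $Q$, $\Sigma$ by $\cR_{g_r}/f^2$, $Q/f$,
$\Sigma+u$. For $r\le -1$ we have $\Sigma\ge 0$, and always $u,u'\ge 0$ and $f\ge 1$. So with
$\omega'=(a\ddr+X/f)\wedge Y$ we get, for $r\le -1$,
\[
\cR_{\hat g}(\omega,\omega)\le\cR_g(\omega',\omega')\le-\kappa f(-1)^{-2}|\omega|^2 .
\]
For $r\ge -1$ we have $u=\lambda$, and $\cR_{g_r}$, $Q$, $\Sigma$, $\ddr\Sigma$ are bounded
independently of $\lambda$. Hence $\sec(\hat g)\le C+C\lambda-\lambda^2$ there, for some
constant $C$. Choose $\lambda$ so large that this bound is negative and $\Sigma+u>0$
everywhere. Now multiply $\hat g$ by $\lambda^2$, and replace $r$ by $\lambda r$ plus a
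suitable constant.

The result is complete, because each $k_r$ is complete and these metrics are uniformly
comparable when $r$ stays in a compact interval. The function $r$ is convex and has unit
gradient, so its lift is a Busemann function~\cite[Lemma 3.4]{BGS}.
\end{proof}

To close off the expanding end we use the following result.

\begin{thm}[Ontaneda]\label{thm: ont}
Let $(V,h)$ be a closed, possibly disconnected, Riemannian manifold that bounds a compact
smooth manifold. Suppose that the fundamental group of each component of $V$ has trivial
Whitehead group. Then for arbitrarily large $\rho$ there is a compact Riemannian manifold $W$
of $\sec\le-\frac12$ whose boundary has a collar isometric to
$([\rho,\rho+1]\times V,\ dr^2+e^{2r}h)$, with $\partial W=\{\rho\}\times V$.
\end{thm}

The manifold $W$ is the compact part constructed in the proof of~\cite[Theorem A]{Ont}, see
Section 11 of the arXiv version. One cones off the boundary of a null-cobordism of $V$,
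hyperbolizes, and removes a neighborhood of the cone points. Theorem A is stated for almost
flat $V$, but the construction of $W$ does not use almost flatness. It is applied to other $V$
in~\cite{NP-sol}, \cite[Theorem 1.1]{Bel-ends}, and~\cite[Theorem 1.1]{FS}.

\section{Proofs of the main results}\label{sec: proofs}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
In case (1) the universal cover of $V$ is contractible and homogeneous~\cite{Sin}, so the cusp
metric of Proposition~\ref{prop: homog} descends to $V$. Case (2) is
Proposition~\ref{prop: glue}.

In case (3) we apply Corollary~\ref{cor: bundle} with trivial $G$. For negatively curved fibers
any $\cH$ will do. For an affine bundle, let $\cH$ come from a connection with affine structure
group, and use a partition of unity on the base to find a metric $q$ that is parallel on each
fiber. The identity component of the affine group of a closed flat manifold is generated by
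parallel vector fields. These commute with all local parallel fields of the fiber, so in a local
trivialization the latter verify (F).

Now suppose that $V$ admits a cusp metric. The condition $\ddr g_r\ge 2\alpha g_r$ implies that
the cusp has finite volume. Lemma~\ref{lem: funnel}, followed by a rescaling, gives the required
metric on $\R\times V$.

Suppose in addition that $\Wh(\pi_1(V))=0$. Apply Theorem~\ref{thm: ont} to $V$ if it bounds,
and to $V\sqcup V$ otherwise, with $\rho$ so large that $k_r=e^{2r}h$ for $r\ge\rho-1$. Attach a
copy of $((-\infty,\rho]\times V,\ dr^2+k_r)$ to each component of $\partial W$, and take a
noncompact component of the result. It is complete, has finite volume, and after rescaling has
$\sec\le -1$. Each end has a neighborhood that admits a Riemannian submersion onto a ray, and
the flow along the horizontal rays towards the end is $1$-Lipschitz on the fibers.
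By~\cite[Theorem 4.2(1)]{Bel-rh}, such neighborhoods in a complete manifold of $\sec\le 0$ are
$\pi_1$-injective and lift to horoballs. So the ends are parabolic with cross-section $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: homog}]
Horospheres are homeomorphic to Euclidean spaces, which gives one direction. Conversely, let
$(X,h)$ be contractible. Proposition~\ref{prop: homog} and Lemma~\ref{lem: funnel} turn
$\R\times X$ into a Hadamard manifold of $\sec\le-c<0$. The group $\Iso(X)$ acts on it properly
and isometrically, and for large $\rho$ the horosphere $\{\rho\}\times X$ has the metric
$e^{2\rho}h$. Choose such a $\rho$ with $ce^{2\rho}\ge 1$, and multiply the metric by
$e^{-2\rho}$.
\end{proof}

In the remaining two proofs we use that the Whitehead group vanishes for torsion-free virtually
polycyclic groups and for torsion-free $3$-manifold groups, see~\cite{BFL}.

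\begin{proof}[Proof of Corollary~\ref{cor: amen}]
The cross-section of a parabolic end is a closed aspherical manifold, so its fundamental group is
a torsion-free Poincar\'e duality group. An elementary amenable group of finite cohomological
dimension is virtually solvable~\cite{HL}, and a solvable Poincar\'e duality group is
polycyclic~\cite{Bie}.

Conversely, a torsion-free virtually polycyclic group $\Gamma$ is a discrete cocompact subgroup of
$L\rtimes K$, where $L$ is a simply connected solvable Lie group and $K$ is a compact group of
automorphisms of $L$~\cite{Wil}. Then $\Gamma\backslash L$ is a closed aspherical locally
homogeneous Riemannian manifold, and Theorem~\ref{thm: main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: 3d}]
The implications (2)$\Rightarrow$(3)$\Rightarrow$(1) and (3)$\Rightarrow$(4) are clear.

(1)$\Rightarrow$(2). We use geometrization, see~\cite{Sco, KLo}, and~\cite{DL} for the
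non-orientable case. Either $V$ has a locally homogeneous metric, or $V$ can be cut along a
nonempty family of two-sided incompressible tori and Klein bottles into pieces that are Seifert
fibered or have hyperbolic interior of finite volume. In the first case
Theorem~\ref{thm: main}(1) gives a cusp metric.

In the second case every piece has nonempty boundary, and carries a metric of $\sec\le 0$ with
flat boundary and a product collar~\cite{Lee}. Indeed, a Seifert piece has a flat or
$\mathbf H^2\times\R$ metric with totally geodesic boundary. Near this boundary, and in the cusps
of the hyperbolic pieces, one replaces the warping function by a convex function that is constant
near the boundary. Any diffeomorphism between flat tori or Klein bottles is isotopic to an affine
one, so Theorem~\ref{thm: main}(2) gives a cusp metric.

Every closed $3$-manifold bounds, so (2) follows from the last part of Theorem~\ref{thm: main}.

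(4)$\Rightarrow$(1). The argument is standard, compare~\cite{BNP}. If an orientable prime $V$ is
not aspherical, then $\pi_1(V)$ is finite or infinite cyclic. Suppose that such a $V$ is a
cross-section of an end of $M$, where $M$ is complete, has finite volume, and has $\sec\le 0$.
Since $\pi_1(M)$ is torsion-free, the image $H$ of $\pi_1(V)$ in it is trivial or infinite cyclic.

The product neighborhood of the end lifts to the cover $\tilde M/H$. Since
$H_3(\tilde M/H;\Z_2)=0$, the lift of $V$ bounds a compact region, which must be the closure of
the complement of the lifted neighborhood. Thus $\tilde M/H$ has finite volume. Hadamard manifolds
have infinite volume, so $H$ is infinite cyclic.

The squared displacement function of a generator of $H$ descends to a smooth convex function on
$\tilde M/H$. On a complete manifold of finite volume such a function is constant~\cite{BO}. So
the generator is a Clifford translation, and $\tilde M/H$ is isometric to the product of a circle
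and a $3$-dimensional Hadamard manifold~\cite[Chapter II.6]{BH}. This product has infinite volume,
a contradiction.
\end{proof}

\appendix

\section{Curvature of Riemannian submersions}\label{app}

We record O'Neill's equations~\cite{ON} in the form used in Section~\ref{sec: curv}. Consider a
Riemannian submersion with base $N$. Let $X,Y,Z$ be basic vector fields, that is, horizontal lifts
of fields on $N$, and let $U,W$ be vertical. The superscripts $v$, $h$ denote the vertical and
horizontal parts, and $\nabla^F$ is the Levi-Civita connection of the fibers. Set
\begin{gather*}
S_XU=(\nabla_UX)^v,\qquad D_XU=(\nabla_XU)^v=[X,U]+S_XU,\\
A_XY=(\nabla_XY)^v=\tfrac12[X,Y]^v,\qquad A_XU=(\nabla_XU)^h=(\nabla_UX)^h .
\end{gather*}
Then $S$ and $A$ are tensors, $S_X$ is symmetric, and
$\langle A_XU,Y\rangle=-\langle A_XY,U\rangle$. We extend $D$ to tensors by using the Levi-Civita
connection of $N$ on horizontal arguments. Taking vertical parts in the definition
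$R(\xi,\zeta)=[\nabla_\xi,\nabla_\zeta]-\nabla_{[\xi,\zeta]}$ gives
\begin{align}
(R(X,Y)Z)^v&=(D_XA)_YZ-(D_YA)_XZ-2S_ZA_XY,\label{form: hhh}\\
(R(X,U)Y)^v&=(D_XS)_YU+S_YS_XU+A_XA_YU-\nabla^F_U(A_XY),\label{form: hvh}\\
(R(U,W)X)^v&=(\nabla^F_US_X)W-(\nabla^F_WS_X)U+S_{A_XW}U-S_{A_XU}W.\label{form: vvh}
\end{align}
For orthonormal pairs $X,Y$ and $U,W$, and an orthonormal horizontal frame $\{e_i\}$, one has
\begin{align}
\sec(X,Y)&=\sec_N(X,Y)-3|A_XY|^2,\label{form: hh}\\
\sec(U,W)&=\sec_F(U,W)-\sum_i\big(\langle S_{e_i}U,U\rangle\langle S_{e_i}W,W\rangle
-\langle S_{e_i}U,W\rangle^2\big).\label{form: vv}
\end{align}

\begin{rmk}\label{rmk: BO}
For a warped product $g_N+b^2g_F$ we have $A=0$ and $S_X=X(\ln b)\id$, and the equations reduce
to those of Bishop-O'Neill~\cite{BO}. The horizontal, mixed, and vertical bivectors are then
mutually orthogonal for the curvature form. In particular, the warped product has $\sec\le -1$
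provided that $\sec_N\le -1$, $\sec_F\le 0$, $\Hess b\ge b\,g_N$, and $|\nabla b|\ge b$.
\end{rmk}

\end{document}
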